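\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\pp}{\mathrm P}
\newcommand{\ep}{\mathrm E}
\newcommand{\pe}{P^\eta}
\newcommand{\ee}{E^\eta}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\CC}{{\rm CC}}
\newcommand{\CCc}{\widehat{\rm CC}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\HH}{\mathbb H}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\lr}{\leftrightarrow}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

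\title[Fluctuations of the clustering coefficient]{Scale-free percolation in continuum space:\\ quenched fluctuations and large deviations\\ of the clustering coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The averaged clustering coefficient is a basic statistic of spatial networks. For scale-free percolation on a Poisson point process in $\R^d$, Dalmau and Salvi proved that it converges almost surely when the degrees have tail exponent $\gamma>1$. We find its limit law in this whole range, for almost every realization of the point process. The fluctuations are Gaussian if $\gamma\geq2$, with the usual normalization exactly when the degrees have finite variance. They are $\gamma$-stable and totally skewed to the right if $1<\gamma<2$. The limit is never degenerate. We also obtain the optimal exponent in the almost sure rate of convergence, exact asymptotics for upper large deviations, and the exact tail of the quenched degrees.

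\medskip
\noindent\emph{AMS subject classification (2020 MSC)}: 05C80, 60F05, 60F10, 60G55.
\end{abstract}

\maketitle

\section{Introduction}
In many real networks a few nodes have a very large degree, and two neighbors of a node are often neighbors of each other. Since \cite{WS98}, the second feature has been measured by the averaged clustering coefficient. To compare an observed value with the prediction of a random graph model, one needs more than the limit of this statistic. Three questions arise.
\begin{itemize}
\item {\it Speed}: how far from its limit is the coefficient of a large window?
\item {\it Shape}: what is the law of the error, and is it affected by the hubs?
\item {\it Rare events}: how likely is a value well above the limit?
\end{itemize}

Spatial inhomogeneous random graphs combine heavy-tailed degrees with clustering, and their first-order behavior is well understood. The averaged clustering coefficient stays bounded away from zero in geometric inhomogeneous random graphs \cite{BKL19}, and its limit in the hyperbolic random graph is computed in \cite{FHMS21}. For a large class of models, convergence in probability follows from local convergence \cite{HHM23a}. The dependence of clustering on the degree is studied in \cite{HHM23b}.

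\smallskip

Scale-free percolation was defined on the lattice in \cite{DVH13} and on a Poisson point process in \cite{DW19}. The vertices carry independent weights $W_x$ with tail exponent $\tau-1$, and $x,y$ are joined with probability $1-\exp\{-W_xW_y\|x-y\|^{-\alpha}\}$. Dalmau and Salvi \cite{DS21} studied the continuum model for a fixed realization of the points, that is, in the {\it quenched} setting. For $\alpha>d$ and $\gamma:=\alpha(\tau-1)/d>1$, they showed that each degree has a regularly varying tail of index $-\gamma$. They also showed that $\CC_n$, the averaged clustering coefficient of the box of side $n$, converges almost surely to a positive constant.

\smallskip

Second-order results are known for other statistics. For the number of isolated vertices of the hyperbolic graph, Fountoulakis and Yukich \cite{FY20} found three variance regimes, and proved that the central limit theorem holds for degree tail exponents above $2$ and fails below $2$. Stable limits for tree, star and clique counts are due to Hirsch and Owada \cite{HO24} and to Hirsch, Owada and Tong \cite{HOT26}. The latter paper also treats the {\it global} clustering coefficient, which is a ratio of two subgraph counts. For random connection models without weights, Can and Trinh \cite{CT22} proved a general central limit theorem under a moment condition of order $2+\delta$, with a quenched version that holds in probability. Large deviations caused by finitely many hubs were found for the number of edges in \cite{SZ23,HHKMM24} and for the giant component in \cite{JKM24}. We are not aware of a limit law, or of large deviation asymptotics, for the averaged clustering coefficient of a scale-free spatial graph.

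\subsection{Our contribution}
We answer the three questions under exactly the hypotheses of \cite{DS21}, for almost every realization of the points.

The main result, Theorem \ref{thm:main}, gives the limit law of $\CC_n$. If the degrees have finite variance, a central limit theorem holds with no further moment assumption. Otherwise the hubs take over, although each of the averaged quantities lies in $[0,1]$. A vertex of large weight $w$ changes the sum of the local clustering coefficients by about $\kappa w^{d/\alpha}$, for an explicit constant $\kappa$, and we show that these changes add up linearly. A hub creates both closed and open triangles at its neighbors, so $\kappa$ is a difference of two positive terms and might be expected to vanish for some parameters. A rearrangement inequality shows that $\kappa>0$ always. Hence the theorem has no exceptional parameters. It yields the exponent of the almost sure rate of convergence (Corollary \ref{cor:rate}).

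Theorem \ref{thm:ld} concerns rare events. There are explicit levels $c_0<c_1<\dots\uparrow1$, with $c_0=\lim\CC_n$, such that exceeding a level in $(c_{k-1},c_k)$ requires $k$ vertices of degree of order $n^d$. We compute the probability of this event up to a factor $1+o(1)$. As a small complement, Theorem \ref{thm:degree} answers the question on degrees raised in \cite[Remark 2.4]{DS21}.

Several tools are borrowed. Bounding a variance by deleting a vertex together with its edges goes back, for random connection models, to \cite{LNS21}, and is combined with a finite-range approximation in \cite{CT22}. Separating large weights from small ones is the usual route to stable limits, see \cite{HO24}. The scenario with $k$ hubs is that of \cite{SZ23,HHKMM24,JKM24}. The new ingredients are a quenched law of large numbers for the effect of hubs on clustering, the resulting almost sure linearization, and the positivity of $\kappa$.

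\subsection{Structure of the paper}
Section \ref{sec:model} contains the model and the results. Section \ref{sec:degree} collects estimates on the degrees and proves Theorem \ref{thm:degree}. Fluctuations are treated in Section \ref{sec:fluct} and large deviations in Section \ref{sec:ld}. The classical results that we use are stated in Appendix \ref{app}.

\section{Model and main results}\label{sec:model}

\subsection{The model}
Let $\eta$ be a Poisson point process on $\R^d$ of intensity $\nu>0$, with law $\pp$ and expectation $\ep$. Its points carry i.i.d.\ weights $W_x>0$, and $P(W>w)$ is regularly varying with index $-(\tau-1)$. Throughout the paper we assume
\[
\alpha>d,\qquad \gamma:=\alpha(\tau-1)/d>1 .
\]
It is convenient to work with $U_x:=W_x^{d/\alpha}$, which from now on we call the weight of $x$. The tail $P(U>u)$ is regularly varying with index $-\gamma$. For $s>0$ and $\zeta\in\R^d$ put
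\[
g_s(\zeta):=1-\exp\{-s^{\alpha/d}\|\zeta\|^{-\alpha}\},\qquad \bar g_s(\zeta):=E[g_{sU}(\zeta)],
\]
with $g_s(0)=1$. Let $\cB_r(x)$ be the closed Euclidean ball of radius $r$ around $x$. Then $g_s(\zeta)=g_1(s^{-1/d}\zeta)$ and $\int g_s=\omega s$, where $\omega:=|\cB_1(0)|\,\Gamma(1-d/\alpha)$.

Attach an independent uniform variable $\xi_{xy}\in[0,1]$ to each unordered pair of points. The graph $G$ has vertex set $\eta$, and $x\lr y$ if and only if $\xi_{xy}\le g_{U_xU_y}(x-y)$.

We write $\pe,\ee,\Var^\eta$ for probability, expectation and variance given $\eta$, and $\P,\E,\Var$ for the annealed ones. A subscript $0$ denotes the Palm version, with a point added at the origin. Conditioning on $U_x=u$ means fixing the weight of $x$ to be $u$. We let $B_r:=[-r/2,r/2]^d$, $V_r:=\eta\cap B_r$ and $N_r:=|V_r|$. The letter $n$ denotes an integer, and $C$ a constant that may change from line to line.

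\subsection{Results on the degree}
Let $D_x$ be the degree of $x$, and let $\lambda:=\nu\omega E[U]$.

\begin{theorem}\label{thm:degree}
For $\pp$-almost every $\eta$ and all $x\in\eta$,
\[
\pe(D_x>s)\sim\lambda^\gamma P(U>s)\qquad\text{as }s\to\infty .
\]
\end{theorem}
Thus the slowly varying functions in \cite[Theorem 2.3]{DS21} are all asymptotically equivalent.

\subsection{Results on the clustering coefficient}
Let $\Delta_x$ be the number of triangles containing $x$. With the convention $0/0=0$, used throughout, set
\[
\CC(x):=\frac{\Delta_x}{\binom{D_x}2},\qquad \CC_n:=\frac1{N_n}\sum_{x\in V_n}\CC(x),\qquad c_0:=\E_0[\CC(0)].
\]
By \cite[Theorem 2.5]{DS21}, $\CC_n\to c_0$ almost surely. Let $\mu(u,v):=u+v-(u^{\alpha/d}+v^{\alpha/d})^{d/\alpha}$, so that $0<\mu(u,v)\le u\wedge v$, and define
\begin{equation}\label{kappa}
\kappa:=\nu\omega\,\E_0\bigg[\frac{2\cdot\1{D_0\ge1}}{D_0+1}\bigg(\frac1{D_0}\sum_{y\lr0}\mu(U_0,U_y)-U_0\,\CC(0)\bigg)\bigg].
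\end{equation}
Put $H(t):=E[U^2;U\le t]$. If $E[U^2]=\infty$, choose $b_n\to\infty$ such that
\[
\nu n^dP(U>b_n)\to1\quad\text{if }\gamma<2,\qquad\qquad \nu n^dH(b_n)/b_n^2\to1\quad\text{if }\gamma=2 .
\]
In both cases $b_n=n^{d/\gamma+o(1)}$ and $n^{d/2}=o(b_n)$. For $1<\gamma<2$, let $Z_\gamma$ be the centered stable variable with
\[
\log E[\e^{i\theta Z_\gamma}]=\int_0^\infty(\e^{i\theta v}-1-i\theta v)\,\gamma v^{-\gamma-1}\dd v .
\]

\begin{theorem}\label{thm:main}
We have $0<\kappa<\infty$, and the following holds for $\pp$-almost every $\eta$.
\begin{itemize}
\item[(a)] If $E[U^2]<\infty$, in particular if $\gamma>2$, then
\begin{align*}
\sqrt{\nu n^d}\,(\CC_n-\ee[\CC_n])&\Rightarrow\mathcal N(0,\sigma_q^2)\quad\text{under }\pe,\\
\sqrt{\nu n^d}\,(\CC_n-c_0)&\Rightarrow\mathcal N(0,\sigma^2)\quad\text{under }\P,
\end{align*}
where $0<\sigma_q<\sigma<\infty$ do not depend on $\eta$.
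\item[(b)] If $\gamma=2$ and $E[U^2]=\infty$, then
\[
\frac{\nu n^d}{\kappa b_n}(\CC_n-\ee[\CC_n])\Rightarrow\mathcal N(0,1)\quad\text{under }\pe .
\]
The same holds under $\P$ with $c_0$ in place of $\ee[\CC_n]$.
\item[(c)] If $1<\gamma<2$, then
\[
\frac{\nu n^d}{\kappa b_n}(\CC_n-c_0)\Rightarrow Z_\gamma\quad\text{under $\pe$ and under }\P .
\]
\end{itemize}
\end{theorem}

Since $\sigma_q<\sigma$, the quenched centering in (a) cannot be replaced by $c_0$.

\begin{corollary}\label{cor:rate}
$\P$-almost surely,
\[
\limsup_{n\to\infty}\frac{\log|\CC_n-c_0|}{\log n}=-d\Big(1-\frac1{\gamma\wedge2}\Big).
\]
\end{corollary}

We turn to large deviations. If we add $k$ vertices adjacent to all other vertices, the clustering coefficient of $x$ becomes
\[
\CC^{+k}(x):=\frac{\Delta_x+kD_x+\binom k2}{\binom{D_x+k}2}.
\]
Let $c_k:=\E_0[\CC^{+k}(0)]$. For $D_x+k\ge2$ we have $1-\CC^{+k}(x)=\big(\binom{D_x}2-\Delta_x\big)/\binom{D_x+k}2$. So $\CC^{+k}(x)$ is nondecreasing in $k$, and $c_k$ increases strictly to $1$.

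The rescaled position and weight of a hub form a point of $\HH:=\R^d\times(0,\infty)$. We equip $\HH$ with the measure $\Lambda:={\rm d}\zeta\otimes\gamma v^{-\gamma-1}{\rm d}v$. For $h=(\zeta_i,v_i)_{i\le k}\in\HH^k$ and $\zeta\in\R^d$, let $q_{i,y}:=g_{v_iU_y}(\zeta-\zeta_i)$ and
\begin{equation}\label{f}
f(h,\zeta;x):=\sum_{J\subseteq\{1,\dots,k\}}\ \prod_{i\in J}q_{i,x}\prod_{i\notin J}(1-q_{i,x})\ \frac{\Delta_x+\sum_{i\in J}\sum_{y\lr x}q_{i,y}+\binom{|J|}2}{\binom{D_x+|J|}2}.
\end{equation}
Given $G$, this is the mean clustering coefficient of $x$ after adding a $k$-clique whose $i$-th vertex is joined to each $y$ independently with probability $q_{i,y}$. Finally, set
\[
\Phi_k(h):=\int_{B_1}\E_0[f(h,\zeta;0)]\dd\zeta,\qquad p_n:=\nu n^dP(U>n^d)=n^{-d(\gamma-1)+o(1)}.
\]

\begin{theorem}\label{thm:ld}
For $\pp$-almost every $\eta$, all $k\ge1$ and all $a\in(c_{k-1},c_k)$,
\[
\lim_{n\to\infty}\frac{\pe(\CC_n>a)}{p_n^k}=\frac1{k!}\,\Lambda^{\otimes k}(\Phi_k>a)\in(0,\infty).
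\]
\end{theorem}

\begin{remark}
We do not treat the levels $a=c_k$ or lower large deviations. The boundary case $\gamma=1$, which lies outside \cite[Theorem 2.5]{DS21}, is not considered either.
\end{remark}

\section{Degree}\label{sec:degree}

\subsection{Quenched estimates}
We measure the irregularity of $\eta$ around $x$ by
\[
M(x):=1\vee\sup_{r\ge1}r^{-d}|\eta\cap\cB_r(x)|.
\]
Poisson tail bounds and a union bound over integer radii show that $M(0)$ has all moments under $\pp_0$. By the ergodic theorem (Theorem \ref{erg}), almost surely
\begin{equation}\label{M}
N_n\sim\nu n^d,\qquad\sum_{x\in V_n}M(x)^p=O(n^d)\ \text{ for all }p\in\N,\qquad\max_{x\in V_n}M(x)=n^{o(1)}.
\end{equation}
Fix once and for all $0<\beta<\min\{\alpha/d-1,\gamma-1\}$, so that $E[U^{1+\beta}]<\infty$.

\begin{lemma}\label{lem:cake}
Let $x\in\R^d$ and $R\ge1$. Suppose that the numbers $a_y\ge0$, $y\in\eta$, satisfy $\sum_{y\in\cB_r(x)}a_y\le Ar^d$ for all $r\ge R$. Then
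\[
\sum_{y:\,\|y-x\|>R}a_y\,g_s(y-x)\le CA\min\{s,\,s^{1+\beta}R^{-d\beta}\}.
\]
The same holds for $\bar g_s$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the continuous function that equals $g_s$ outside $\cB_R(0)$ and is constant inside. Its nonempty superlevel sets are balls of radius at least $R$. Integrating over the levels, we find that the sum is at most $CA\int\varphi$. Now $\int\varphi\le\omega s$. Also $g_s(\zeta)\le s^{\alpha/d}\|\zeta\|^{-\alpha}$ gives $\int\varphi\le Cs(s/R^d)^{\alpha/d-1}$. This proves the bound for $g_s$. For $\bar g_s$, replace $s$ by $sU$ and take expectations.
\end{proof}

Taking $a_y=1$, we get for $R\geq1$
\begin{equation}\label{sums}
\sum_{y\in\eta}g_s(y-x)\le CM(x)(1+s),\qquad\sum_{y:\,\|y-x\|>R}g_s(y-x)\le CM(x)s^{1+\beta}R^{-d\beta},
\end{equation}
and likewise for $\bar g_s$. Under $\pe(\cdot\,|\,U_x=u)$ the events $\{x\lr y\}$ are independent, with probabilities $\bar g_u(y-x)$. Hence, for $p\in\N$,
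\begin{equation}\label{mom}
\ee[D_x^p\,|\,U_x=u]\le C_pM(x)^p(1+u)^p .
\end{equation}
In particular all degrees are finite.

Let $\CC^t(x)$ be the clustering coefficient of $x$ after all vertices of weight larger than $t$ have been deleted, with $\CC^t(x)=0$ if $U_x>t$. It equals $\CC(x)$ unless $x$ or one of its neighbors is deleted. By \eqref{sums}, for $t\ge1$,
\begin{equation}\label{trunc}
\ee|\CC(x)-\CC^t(x)|\le\pe(x\text{ or a neighbor has weight}>t)\le CM(x)E[U;U>t].
\end{equation}

We also record an annealed fact. Under $\P_0(\cdot\,|\,U_0=u)$, the pairs $(y,U_y)$ with $y\lr0$ form a Poisson process with intensity
\begin{equation}\label{nbrs}
\nu\,g_{uv}(y)\dd y\,P(U\in{\rm d}v),
\end{equation}
of total mass $\lambda u$. Given this process, the edges between its points are independent and have their usual probabilities. In particular $\P_0(D_0=2,\Delta_0=j)>0$ for $j=0,1$.

\subsection{Proof of Theorem \ref{thm:degree}}
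As in \cite{DVH13,DS21}, we condition on the weight. Almost surely $|\eta\cap\cB_r(x)|\sim\nu|\cB_r(x)|$ as $r\to\infty$ for $x=0$, and hence for all $x$. Let $r(t)$ be the radius of the ball $\{\bar g_1\ge t\}$, so that $\int_0^1|\cB_{r(t)}(0)|\dd t=\omega E[U]$. Then
\[
\frac1u\,\ee[D_x\,|\,U_x=u]=\int_0^1\frac{|\eta\cap\cB_{r(t)u^{1/d}}(x)|-1}{u}\dd t\longrightarrow\lambda\qquad(u\to\infty),
\]
because for $u\ge1$ the integrand is at most $M(x)(1+r(t)^d)$.

The probability $\pe(D_x>s\,|\,U_x=u)$ is nondecreasing in $u$. At $u=(1-\varepsilon)s/\lambda$ it is exponentially small in $s$, by \eqref{chernoff}. At $u=(1+\varepsilon)s/\lambda$ it tends to $1$, by Chebyshev's inequality. So for some $c>0$ and all large $s$,
\[
(1-o(1))\,P(\lambda U>(1+\varepsilon)s)\le\pe(D_x>s)\le P(\lambda U>(1-\varepsilon)s)+\e^{-cs}.
\]
Divide by $P(U>s)$, and let $s\to\infty$ and then $\varepsilon\to0$. \qed

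\section{Fluctuations of the clustering coefficient}\label{sec:fluct}

Put $S_n:=\sum_{x\in V_n}(\CC(x)-c_0)=N_n(\CC_n-c_0)$. By the Mecke formula, $\E[S_n]=0$. We deduce Theorem \ref{thm:main} from four statements, which are proved in the subsections below.

\begin{lemma}\label{lem:mean}
We have $\ep[(\ee[S_n])^2]\le Cn^d$, and almost surely $\ee[S_n]=O(n^{d/2}\log^2n)$.
\end{lemma}

\begin{proposition}\label{prop:gauss}
Let $E[U^2]<\infty$. There are constants $0<\sigma_q<\sigma<\infty$ such that $S_n/\sqrt{\nu n^d}\Rightarrow\mathcal N(0,\sigma^2)$ under $\P$, and $(S_n-\ee[S_n])/\sqrt{\nu n^d}\Rightarrow\mathcal N(0,\sigma_q^2)$ under $\pe$ for almost every $\eta$.
\end{proposition}

\begin{lemma}\label{lem:kappa}
We have $0<\kappa<\infty$.
\end{lemma}

\begin{proposition}\label{prop:lin}
Let $E[U^2]=\infty$. For almost every $\eta$ and every sequence of integers $t_n\to\infty$ with $t_n=o(n^d)$,
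\[
\Var^\eta\Big(\sum_{x\in V_n}\big(\CC^{t_n}(x)-\kappa U_x\1{U_x\le t_n}\big)\Big)=o\big(n^dH(t_n)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $N_n\sim\nu n^d$, part (a) follows from Proposition \ref{prop:gauss}. Suppose now that $E[U^2]=\infty$. Fix $K\ge1$ and let $t_n:=\lceil Kb_n\rceil$, which is $o(n^d)$ because $\gamma>1$. By Theorem \ref{rv},
\[
n^dH(t_n)=O(b_n^2),\qquad\limsup_{n\to\infty}\frac{n^dE[U;U>t_n]}{b_n}\le CK^{1-\gamma},
\]
with $C$ independent of $K$. Apply Proposition \ref{prop:lin}, and remove the truncation by \eqref{trunc} and \eqref{M}. For almost every $\eta$ this gives
\[
\limsup_{n\to\infty}\frac1{b_n}\,\ee\Big|S_n-\ee[S_n]-\kappa\sum_{x\in V_n}(U_x-E[U])\Big|\le CK^{1-\gamma}.
\]
As $K$ is arbitrary, the left side is zero.

Under $\pe$ the last sum consists of $N_n\sim\nu n^d$ i.i.d.\ terms. After division by $b_n$ it converges in law to $\mathcal N(0,1)$ if $\gamma=2$, and to $Z_\gamma$ if $\gamma<2$. By Lemma \ref{lem:kappa} we may divide by $\kappa$, so $(S_n-\ee[S_n])/(\kappa b_n)$ has the same limit under $\pe$, and hence under $\P$. Finally, by Lemma \ref{lem:mean}, $\ee[S_n]/b_n\to0$ in probability if $\gamma=2$, and almost surely if $\gamma<2$. This proves (b) and (c).
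\end{proof}

\subsection{Variance bounds and almost sure rates}
A {\it score} is a measurable function $\psi(x)=\psi(x;G)$ of a vertex and of the weighted graph that is invariant under translating both. We write $\Sigma_\psi(A):=\sum_{x\in\eta\cap A}\psi(x)$.

Let $G-z$ be the graph with the vertex $z$ and its edges removed, and let $\nabla_zF:=F(G)-F(G-z)$. For scores we agree that $\psi(z;G-z)=0$, and we put
\[
I_\psi(z):=\sum_{x\in\eta}|\nabla_z\psi(x)|.
\]
Removing $z$ affects only the clustering coefficients of $z$ and of its neighbors. So $I_\psi(z)\le1+D_z$ for $\psi=\CC-c_0$.

\begin{lemma}\label{lem:var}
If $F(G)\in L^2(\pe)$, then
\begin{equation}\label{ES}
\Var^\eta(F)\le\sum_{z\in\eta}\ee[(\nabla_zF)^2].
\end{equation}
If $\psi$ is a bounded score and $A$ is a bounded Borel set, then
\begin{align}
\limsup_{n\to\infty}\,(\nu n^d)^{-1}\Var^\eta(\Sigma_\psi(B_n))&\le\E_0[I_\psi(0)^2]\quad\text{almost surely},\label{v1}\\
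\Var(\ee[\Sigma_\psi(A)])&\le\nu|A|\,\ep_0\big[(\ee[I_\psi(0)])^2\big],\label{v2}\\
\Var(\Sigma_\psi(A))&\le2\nu|A|\,\E_0[I_\psi(0)^2].\label{v3}
\end{align}
\end{lemma}
\begin{proof}
Enumerate $\eta=\{z_1,z_2,\dots\}$. The blocks $(U_{z_i},(\xi_{z_iz_j})_{j<i})$ are independent under $\pe$ and determine $G$. The graph $G-z_i$ does not depend on the $i$-th block. So \eqref{ES} is the Efron--Stein inequality (Theorem \ref{varineq}).

Next,
\begin{equation}\label{transport}
\sum_{z\in\eta}\Big(\sum_{x\in\eta\cap A}|\nabla_z\psi(x)|\Big)^2\le\Sigma_\chi(A),\qquad\text{where }\chi(x):=\sum_{z\in\eta}|\nabla_z\psi(x)|\,I_\psi(z).
\end{equation}
By the mass transport formula \eqref{mtp}, $\E_0[\chi(0)]=\E_0[I_\psi(0)^2]$. Then \eqref{ES} and the ergodic theorem for the score $\ee[\chi(x)]$ give \eqref{v1}. Taking expectations instead gives
\[
\ep[\Var^\eta(\Sigma_\psi(A))]\le\nu|A|\,\E_0[I_\psi(0)^2].
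\]
Removing $z$ from $\eta$ decreases $\ee[\Sigma_\psi(A)]$ by $\ee[\nabla_z\Sigma_\psi(A)]$. So \eqref{v2} follows from the Poincar\'e inequality and from the argument in \eqref{transport}, with $\ee|\nabla_z\psi(x)|$ in place of $|\nabla_z\psi(x)|$. Adding the last display to \eqref{v2} and using Jensen's inequality gives \eqref{v3}.
\end{proof}

We use the Rademacher--Menshov argument in the following form. If a random set function $X$ is additive and $\E[X(A)^2]\le v|A|$ for all bounded $A$, then
\begin{equation}\label{RM}
\E\Big[\max_{n\le2^j}X(B_n)^2\Big]\le(j+1)^2v\,2^{jd}.
\end{equation}
Indeed, up to a null set, $B_n$ is a disjoint union of shells $B_{(l+1)2^i}\setminus B_{l2^i}$, at most one for each $i\in\{0,\dots,j\}$. For each $i$, the shells inside $B_{2^j}$ have total volume $2^{jd}$. Now apply the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $\psi=\CC-c_0$ and $X(A):=\ee[\Sigma_\psi(A)]$, which is centered. By \eqref{mom}, $\ee[I_\psi(0)]\le CM(0)$. So \eqref{v2} gives $\ep[X(A)^2]\le C|A|$. By \eqref{RM}, the probability that $\max_{n\le2^j}|X(B_n)|>j^22^{jd/2}$ is $O(j^{-2})$. The Borel--Cantelli lemma completes the proof.
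\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Fix $1<p<\gamma\wedge2$, so that $E[U^p]<\infty$. Let $t:=2^{jd/p}$ and $\psi:=\CC^t-\E_0[\CC^t(0)]$. Then $I_\psi(0)\le1+D_0\1{U_0\le t}$, whose second moment is at most $Ct^{2-p}$ by \eqref{mom}. By \eqref{v3} and \eqref{RM}, $\E[\max_{n\le2^j}|\Sigma_\psi(B_n)|]\le Cjt$. By \eqref{trunc},
\[
\E\Big[\max_{n\le2^j}|S_n-\Sigma_\psi(B_n)|\Big]\le2\nu2^{jd}\,\E_0|\CC(0)-\CC^t(0)|\le C2^{jd}t^{1-p}=Ct .
\]
Markov's inequality and Borel--Cantelli give $S_n=O(n^{d/p}\log^3n)$ almost surely. Letting $p\uparrow\gamma\wedge2$ proves the upper bound.

The limits in Theorem \ref{thm:main} have no atom at zero. So $\log|S_n|/\log n\to d/(\gamma\wedge2)$ in $\P$-probability, and hence almost surely along a subsequence. This proves the lower bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}}
{\it Finite-range approximation.} For $R\in\N$, let $\CCc^R(x)$ be the clustering coefficient of $x$ in the subgraph induced by $\eta\cap\cB_R(x)$. Put
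\[
\psi:=\CC-c_0,\qquad\psi^R:=\CCc^R-\E_0[\CCc^R(0)],\qquad S_n^R:=\Sigma_{\psi^R}(B_n).
\]
We have $I_{\psi-\psi^R}(0)\le2(1+D_0)$, which is square integrable by \eqref{mom}. Once $R$ exceeds the length of every edge at $0$ and at its neighbors, $I_{\psi-\psi^R}(0)=|c_0-\E_0[\CCc^R(0)]|$, and this tends to zero. By dominated convergence,
\begin{equation}\label{approx}
\lim_{R\to\infty}\E_0[I_{\psi-\psi^R}(0)^2]=0 .
\end{equation}

Fix $R$ and tile $B_n$ by $n^d$ unit cubes $Q$. The variables $\Sigma_{\psi^R}(Q)$ are bounded by $|\eta\cap Q|$. Under both $\P$ and $\pe$, families of them at distance larger than $2R$ are independent. The sum of their fourth moments is $O(n^d)$ under $\P$, and also under $\pe$ for almost every $\eta$.

By stationarity and finite range, $\Var(S_n^R)/(\nu n^d)$ has a limit $\sigma_R^2$. The quenched variance of $S_n^R$ differs from the sum over $V_n$ of the integrable score $\sum_y\Cov^\eta(\psi^R(x),\psi^R(y))$ by at most $(2R)^d\sum_{x\in V_n\setminus V_{n-4R}}M(x)=o(n^d)$. So $\Var^\eta(S_n^R)/(\nu n^d)$ converges almost surely to a constant $\sigma_{q,R}^2$. Theorem \ref{dep} now gives the annealed and the quenched central limit theorem for $S_n^R$. If the limiting variance is zero, the corresponding statement is trivial.

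By \eqref{v1}, \eqref{v3} and \eqref{approx}, the variance of $(S_n-S_n^R)/\sqrt{\nu n^d}$ vanishes as $n\to\infty$ and then $R\to\infty$. This holds under $\P$, and under $\pe$ for almost every $\eta$. By the triangle inequality in $L^2$, the sequences $\sigma_R$ and $\sigma_{q,R}$ are Cauchy. Call their limits $\sigma$ and $\sigma_q$. Both central limit theorems then pass to $S_n$, and
\[
\frac{\Var(S_n)}{\nu n^d}\to\sigma^2,\qquad\frac{\Var^\eta(S_n)}{\nu n^d}\to\sigma_q^2\quad\text{almost surely}.
\]

\smallskip
{\it Proof that $\sigma_q>0$.} Call a set $T$ of three points of $\eta$ a triple if it has diameter at most $1$ and no other point of $\eta$ is within distance $1$ of it. Distinct triples are disjoint. Call $T$ isolated if no edge leaves it.

Condition on $\eta$, on all weights, and on all edges except those inside triples. An isolated triple $T\subseteq B_n$ contributes $3$ to $\sum_{x\in V_n}\CC(x)$ with some probability $p_T\in(0,1)$, and $0$ otherwise. This contribution is conditionally independent of the rest of the sum. Hence
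\[
\Var^\eta(S_n)\ge9\sum_{T\subseteq B_n}\ee\big[\1{T\text{ isolated}}\,p_T(1-p_T)\big].
\]
Given three weighted points, the number of Poisson points that are adjacent to one of them or within distance $1$ of one of them is Poisson with finite mean. So the origin belongs to an isolated triple with positive $\P_0$-probability. By the ergodic theorem, the right side grows like a positive multiple of $n^d$.

\smallskip
{\it Proof that $\sigma>\sigma_q$.} By the Mecke formula, $\Cov(S_n,N_n)=\E[\sum_{z\in V_n}\nabla_zS_n]$. Since $\sum_z|\nabla_z\psi(0)|\le1+D_0$, dominated convergence gives
\[
\frac{\Cov(S_n,N_n)}{\nu n^d}\longrightarrow\E_0\Big[\sum_{z\in\eta}\nabla_z\psi(0)\Big]=\E_0\Big[\sum_{z\lr0}\nabla_z\CC(0)\Big]=:\rho .
\]
If $D_0\ge3$, then $\sum_{z\lr0}\CC(0;G-z)=(D_0-2)\Delta_0/\binom{D_0-1}2=D_0\,\CC(0)$, so the last sum vanishes. It also vanishes if $D_0\le1$, and it equals $2\Delta_0$ if $D_0=2$. Thus $\rho=2\P_0(D_0=2,\Delta_0=1)>0$. As $N_n$ is a function of $\eta$,
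\[
\Var(S_n)=\ep[\Var^\eta(S_n)]+\Var(\ee[S_n])\ge\ep[\Var^\eta(S_n)]+\frac{\Cov(S_n,N_n)^2}{\nu n^d}.
\]
Fatou's lemma yields $\sigma^2\ge\sigma_q^2+\rho^2$. \qed

\subsection{The effect of hubs}
We begin with the sign of $\kappa$. If $w^{\alpha/d}=u^{\alpha/d}+v^{\alpha/d}$, then $g_ug_v=g_u+g_v-g_w$. Therefore
\begin{equation}\label{overlap}
\int g_u(\zeta)g_v(\zeta-y)\dd\zeta\le\int g_u(\zeta)g_v(\zeta)\dd\zeta=\omega\,\mu(u,v)\qquad\text{for all }y\in\R^d .
\end{equation}
The inequality is a case of the Hardy--Littlewood rearrangement inequality. It holds because the superlevel sets of $g_u$ and $g_v$ are balls, and two balls overlap most when they are concentric.

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
The variable inside the expectation in \eqref{kappa} is at most $U_0$ in absolute value, so $\kappa$ is finite. Condition on $U_0=u$ and $D_0=j\ge2$. By \eqref{nbrs}, the positions and weights $(Y_i,U_i')$ of the $j$ neighbors are i.i.d.\ with law $g_{uv}(y)\dd y\,P(U\in{\rm d}v)/(\omega uE[U])$. The conditional mean of $\CC(0)$ is the probability that $Y_1\lr Y_2$. Given also $(Y_1,U_1')=(y,v)$, this probability equals
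\[
\frac1{\omega uE[U]}\,E\Big[\int g_{uU}(\zeta)\,g_{vU}(\zeta-y)\dd\zeta\Big]\le\frac{E[\mu(uU,vU)]}{uE[U]}=\frac{\mu(u,v)}u .
\]
Here we used \eqref{overlap} and the homogeneity of $\mu$. So the conditional mean of $U_0\CC(0)$ is at most that of $\mu(u,U_1')$, which is also the conditional mean of $D_0^{-1}\sum_{y\lr0}\mu(U_0,U_y)$. The event $\{D_0\ge2\}$ therefore gives a nonnegative contribution to \eqref{kappa}. The event $\{D_0=1\}$ has positive probability and gives a strictly positive contribution, since there $\CC(0)=0$.
\end{proof}

Next we prove a law of large numbers in the presence of hubs. Let $h=(\zeta_i,v_i)_{i\le k}\in\HH^k$ and $r\ge1$. The graph $G^{h,r}$ is obtained by adding to $G$ a $k$-clique whose $i$-th vertex is joined to each $y\in\eta$ independently with probability $g_{v_iU_y}(y/r-\zeta_i)$. This is the connection probability of a vertex at $r\zeta_i$ with weight $v_ir^d$. The expectation $\ee$ includes the new edges.

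\begin{proposition}\label{prop:hubs}
For almost every $\eta$, every $k\geq1$ and every compact $\mathcal K\subset\HH^k$,
\[
\lim_{r\to\infty}\ \sup_{h\in\mathcal K}\ \ee\Big|\frac1{N_r}\sum_{x\in V_r}\CC(x;G^{h,r})-\Phi_k(h)\Big|=0 .
\]
\end{proposition}
\begin{proof}
Fix $K\in\N$. Call $x$ tame if $x$ and all its neighbors in $G$ lie in $\cB_K(x)$, have degree at most $K$ in $G$, and have weight at least $1/K$. Then $\pi_K:=\P_0(0\text{ is not tame})\to0$ as $K\to\infty$. Let
\[
A_r(h):=\frac1{N_r}\sum_{x\in V_r\text{ tame}}\CC(x;G^{h,r}),\qquad\Phi_k^K(h):=\int_{B_1}\E_0[f(h,\zeta;0);\,0\text{ tame}]\dd\zeta .
\]
Given $G$, the term of $x$ depends only on the new edges at $x$ and at its neighbors. So the terms of two vertices at distance more than $2$ in $G$ are conditionally independent. The conditional variance of $A_r(h)$ is thus at most $(K+1)^2/N_r$.

The function $g_1$ is Lipschitz, and $|v\,\partial_vg_{vu}|\le\alpha/d$. Hence, for any $v_0>0$, the maps $(\zeta,v)\mapsto g_{vu}(\zeta)$ with $u\ge1/K$ are uniformly Lipschitz on $\R^d\times[v_0,\infty)$. For tame $x$, formula \eqref{f} is the mean of a $[0,1]$-valued function of at most $k(K+1)$ independent Bernoulli variables. Two facts follow, uniformly over tame $x$ and over $h$ in a compact set. First, $f(h,\zeta;x)$ is Lipschitz in $(h,\zeta)$. Second,
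\[
\ee[\CC(x;G^{h,r})\,|\,G]=f(h,x/r;x)+O(1/r).
\]

Divide $B_1$ into $m^d$ equal cubes $Q$ with centers $\zeta_Q$. For $x\in rQ$, replacing $x/r$ by $\zeta_Q$ costs $O(1/m)$. Apply the ergodic theorem on $rQ$ to the score $f(h,\zeta_Q;x)\1{x\text{ tame}}$, and let $m\to\infty$. We find that, $\P$-almost surely, $\ee[A_r(h)\,|\,G]\to\Phi_k^K(h)$ for all rational $h$. By the Lipschitz bound, the convergence is uniform on compact sets.

By Fubini's theorem, bounded convergence and the variance bound, for almost every $\eta$ we get $\sup_{h\in\mathcal K}\ee|A_r(h)-\Phi_k^K(h)|\to0$. The fraction of points of $V_r$ that are not tame tends to $\pi_K$, and $|\Phi_k-\Phi_k^K|\le\pi_K$. So the upper limit in the statement is at most $2\pi_K$. Let $K\to\infty$.
\end{proof}

Let $\cE^t(z):=\sum_{x\in\eta}\nabla_z\CC^t(x)$ be the total effect of $z$ in the truncated graph. Note that $|\cE^t(z)|\le1+D_z$.

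\begin{lemma}\label{lem:onehub}
For $\pp_0$-almost every $\eta$,
\[
\lim_{u\to\infty}\ \sup_{t\ge u}\ u^{-2}\,\ee\big[(\cE^t(0)-\kappa u)^2\,\big|\,U_0=u\big]=0 .
\]
\end{lemma}
\begin{proof}
We work under $\pe(\cdot\,|\,U_0=u)$. By \eqref{mom}, $\cE^t(0)/u$ is bounded in $L^4$ for $t\ge u\ge1$. So it suffices to prove convergence in $L^1$.

Fix $v>0$ and let $r:=(u/v)^{1/d}$. We compare $\cE^t(0)$ with
\[
\cE':=\sum_{x\in V_r\setminus\{0\}}\nabla_0\CC(x).
\]
The term $x=0$ of $\cE^t(0)$ is at most $1$. The terms with $x\notin B_r$ contribute at most the number of neighbors of $0$ outside $B_r$. By \eqref{sums}, this number has mean at most $CM(0)uv^\beta$. For $x\in V_r\setminus\{0\}$ and $t\geq u$, we have $\nabla_0\CC^t(x)=\nabla_0\CC(x)$ unless $x$ or one of its neighbors in $G-0$ has weight above $u$. By \eqref{trunc} and \eqref{M}, the mean number of such $x$ is $O(r^dE[U;U>u])=o(u)$. Hence
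\begin{equation}\label{compare}
\limsup_{u\to\infty}\ \sup_{t\ge u}\ u^{-1}\ee\big[|\cE^t(0)-\cE'|\,\big|\,U_0=u\big]\le CM(0)v^\beta .
\end{equation}

The configuration $\eta\setminus\{0\}$ has law $\pp$. Given $G-0$, the graph $G$ has the law of $(G-0)^{h,r}$ with $h=(0,v)$. Apply Proposition \ref{prop:hubs} and the ergodic theorem to $G-0$. Since $N_r\sim\nu u/v$, the variable $\cE'/u$ converges in $L^1$ to
\[
\frac\nu v\big(\Phi_1(0,v)-c_0\big)=\nu\int_{B_{v^{-1/d}}}\E_0\big[f((0,1),\zeta;0)-\CC(0)\big]\dd\zeta ,
\]
where the equality is a change of variables. From \eqref{f},
\[
f((0,1),\zeta;0)-\CC(0)=g_{U_0}(\zeta)\,\frac{2\cdot\1{D_0\ge1}}{D_0+1}\Big(\frac1{D_0}\sum_{y\lr0}g_{U_y}(\zeta)-\CC(0)\Big).
\]
This is at most $g_{U_0}(\zeta)$ in absolute value. By Fubini's theorem and the equality in \eqref{overlap}, the limit of $\cE'/u$ tends to $\kappa$ as $v\to0$. Together with \eqref{compare}, this proves the lemma.
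\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}
Write $t=t_n$, and let $F_n$ be the sum in the statement. Call two points separated if exactly one of them lies in $B_n$. Let $D_z^\partial$ be the number of neighbors of $z$ that are separated from $z$. If $U_z>t$, then $\nabla_zF_n=0$. Otherwise
\[
|\nabla_zF_n|\le\1{z\in B_n}|\cE^t(z)-\kappa U_z|+D_z^\partial .
\]
By \eqref{ES}, it suffices to show that both
\[
T_1:=\sum_{z\in V_n}\ee[(\cE^t(z)-\kappa U_z)^2;U_z\le t]\qquad\text{and}\qquad T_2:=\sum_{z\in\eta}\ee[(D_z^\partial)^2;U_z\le t]
\]
are $o(n^dH(t))$.

\smallskip
{\it The bulk term.} For an integer $A$ with $H(A)\ge1$, consider the score
\[
\varepsilon_A(z):=\sup_{s\in\N,\,s\ge A}\frac{\ee[(\cE^s(z)-\kappa U_z)^2;U_z\le s]}{H(s)} .
\]
By \eqref{mom}, $\varepsilon_A(z)\le CM(z)^2$. For any $u_0$, the event $\{U_z\le u_0\}$ contributes at most $CM(z)^2(1+u_0)^2$ to the numerator, while $H(s)\to\infty$. So Lemma \ref{lem:onehub} gives $\varepsilon_A(0)\to0$ as $A\to\infty$, $\pp_0$-almost surely. By dominated convergence, $\ep_0[\varepsilon_A(0)]\to0$. The ergodic theorem shows that, almost surely and for every $A$,
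\[
\limsup_{n\to\infty}\frac{T_1}{n^dH(t)}\le\lim_{n\to\infty}\frac1{n^d}\sum_{z\in V_n}\varepsilon_A(z)=\nu\,\ep_0[\varepsilon_A(0)].
\]
Hence $T_1=o(n^dH(t))$.

\smallskip
{\it The boundary term.} Given $U_z=u$, the variable $D_z^\partial$ is a sum of independent indicators. Its mean is $m_z(u):=\sum_x\bar g_u(x-z)$, the sum being over the points $x$ separated from $z$. By \eqref{sums}, its second moment is at most
\[
m_z(u)(1+m_z(u))\le C(1+u)M(z)\,m_z(u).
\]
Since $E[(1+U)^2;U\le t]=O(H(t))$, it is enough to prove that
\begin{equation}\label{bdry}
\sup_{u\le t_n}\ \frac1{1+u}\sum_{(z,x)\text{ separated}}M(z)\,\bar g_u(x-z)=o(n^d).
\end{equation}

Fix $\delta\in(0,1/2)$. If $z$ and $x$ are separated and $\|x-z\|\le\delta n$, then $z\in B_{(1+2\delta)n}\setminus B_{(1-2\delta)n}$. By \eqref{sums} and the ergodic theorem for $M^2$, such pairs contribute at most $C\delta n^d(1+u)$ to the sum when $n$ is large. Since $M\ge1$, the other pairs contribute at most
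\[
2\sum_{x\in V_n}M(x)\sum_{y:\,\|y-x\|>\delta n}M(y)\,\bar g_u(y-x).
\]
For $x\in B_n$ and $r\ge\delta n$ we have $\cB_r(x)\subseteq B_{3r/\delta}$. So \eqref{M} gives $\sum_{y\in\cB_r(x)}M(y)\le C_{\eta,\delta}\,r^d$. By Lemma \ref{lem:cake} with $a_y=M(y)$, the inner sum is at most $C_{\eta,\delta}\,u\,(t_n/n^d)^\beta$. These pairs therefore contribute $u\cdot o(n^d)$, uniformly in $u\le t_n$. Letting $\delta\to0$ proves \eqref{bdry}. \qed

\section{Large deviations of the clustering coefficient}\label{sec:ld}

Fix $\eta$ for which \eqref{M} and Proposition \ref{prop:hubs} hold, $N_n^{-1}\sum_{x\in V_n}\ee[\CC^{+j}(x)]\to c_j$ for all $j$, and $(\nu n^d)^{-1}\sum_{x\in\eta}\delta_{x/n}$ converges vaguely to Lebesgue measure. Almost every $\eta$ has these properties. Fix also $k\ge1$ and $a\in(c_{k-1},c_k)$.

For $\theta>0$, call $z$ a {\it hub} if $U_z>\theta n^d$. For $L\ge2$, let $X_n$ be the number of hubs in $B_{Ln}$. Under $\pe$ it is binomial with mean $O(p_n)$. Put
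\[
\Theta(\theta,L):=\frac1{k!}\,\Lambda^{\otimes k}\big(\{h\in(B_L\times(\theta,\infty))^k:\ \Phi_k(h)>a\}\big)<\infty .
\]

\begin{lemma}\label{lem:many}
For all $\theta$ and $L$, we have $p_n^{-k}\,\pe(\CC_n>a,\,X_n\ge k)\to\Theta(\theta,L)$.
\end{lemma}

\begin{lemma}\label{lem:few}
For every sufficiently small $\theta$ there is a constant $C$ such that, for all $L\ge2$,
\[
\limsup_{n\to\infty}p_n^{-k}\,\pe(\CC_n>a,\,X_n<k)\le CL^{-d\beta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ld}]
For small $\theta$, all limit points of $p_n^{-k}\pe(\CC_n>a)$ lie between $\Theta(\theta,L)$ and $\Theta(\theta,L)+CL^{-d\beta}$. In particular they are finite. Letting $L\to\infty$ shows that the limit exists and equals $\sup_L\Theta(\theta,L)$ for every small $\theta$. Letting $\theta\to0$ identifies it as $\Lambda^{\otimes k}(\Phi_k>a)/k!$.

By bounded convergence, $\Phi_k$ is continuous, and $\Phi_k(h)\to c_k>a$ when all the $v_i$ tend to infinity with the $\zeta_i$ fixed. So $\{\Phi_k>a\}$ is open and nonempty, and the limit is positive.
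\end{proof}

\subsection{Proof of Lemma \ref{lem:many}}
We first show that
\begin{equation}\label{level}
\Lambda^{\otimes k}(\Phi_k=a)=0 .
\end{equation}
Fix $h$ and let $h_s:=(\zeta_i,s^{d/\alpha}v_i)_{i\le k}$ for $s>0$. For $\zeta\notin\{\zeta_1,\dots,\zeta_k\}$, each $q_{i,y}$ in $f(h_s,\zeta;0)$ has the form $1-\e^{-s\ell}$ with $\ell>0$. So $s\mapsto f(h_s,\zeta;0)$ extends holomorphically to $\{\operatorname{Re}s>0\}$. There $|q_{i,y}|\le2$ and $|1-q_{i,y}|\le1$, so the extension is bounded by $2\cdot3^k$. Hence $s\mapsto\Phi_k(h_s)$ is real analytic. It tends to $c_k\ne a$ as $s\to\infty$, so it takes the value $a$ at most countably often. Polar coordinates in $(v_1,\dots,v_k)$ give \eqref{level}.

Next, $0\le\binom{X_n}k-\1{X_n\ge k}\le(k+1)\binom{X_n}{k+1}$, and the right side has mean $O(p_n^{k+1})$. Up to this error, $\pe(\CC_n>a,X_n\ge k)$ therefore equals
\begin{equation}\label{khubs}
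\frac1{k!}\sum_{\substack{z_1,\dots,z_k\in V_{Ln}\\ \text{distinct}}}\ \int_{(\theta,\infty)^k}\pe\big(\CC_n>a\,\big|\,U_{z_i}=v_in^d,\ i\le k\big)\prod_{i=1}^kP(U/n^d\in{\rm d}v_i).
\end{equation}
Let $h:=(z_i/n,v_i)_{i\le k}$. Under the conditioning, $U_{z_i}U_{z_j}\ge\theta^2n^{2d}$ and $\|z_i-z_j\|=O(n)$. So the $z_i$ form a clique with probability tending to one, uniformly in $h$.

Given that they form a clique, the graph has the law of $G^{h,n}$ with the old vertices $z_1,\dots,z_k$ deleted and the new vertices put in their place. Here $G$ has the unconditioned law $\pe$. This operation changes the sum of the clustering coefficients over $V_n$ by at most $\sum_i(1+D_{z_i})$, with degrees taken in $G$. By \eqref{mom} and \eqref{M}, this quantity has mean at most $Ck\max_{z\in V_{Ln}}M(z)=o(n^d)$. Proposition \ref{prop:hubs} now shows that $\CC_n-\Phi_k(h)\to0$ in conditional probability, uniformly over the $z_i$ and over bounded $v_i>\theta$.

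By regular variation and the choice of $\eta$, the finite measures
\[
p_n^{-1}\sum_{z\in V_{Ln}}\delta_{z/n}\otimes P(U/n^d\in\cdot\,)\qquad\text{on }B_L\times(\theta,\infty)
\]
converge weakly to the restriction of $\Lambda$. In their $k$-th powers, tuples with a repeated point have vanishing mass. Since $\Phi_k$ is continuous and \eqref{level} holds, \eqref{khubs} divided by $p_n^k$ converges to $\Theta(\theta,L)$. \qed

\subsection{Proof of Lemma \ref{lem:few}}
Let $\delta:=(a-c_{k-1})/4$, and choose $K\geq1$ with $P(U>K)<\delta$. Call an edge long if its length exceeds $\sqrt n$. Let $\varphi(x)$ be the value of $\CC^{+(k-1)}(x)$ in the subgraph induced by $\eta\cap\cB_{\sqrt n}(x)$. If $x$ has at most $k-1$ long edges, then $\CC(x)\le\varphi(x)$. Define
\begin{align*}
Y_1&:=\#\{x\in V_n:\ U_x>K\},\\
Y_2&:=\#\{x\in V_n:\ U_x\le K,\ x\text{ has a long edge to a vertex that is not a hub}\},\\
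Y_3&:=\#\{x\in V_n:\ U_x\le K,\ x\text{ is adjacent to $k$ distinct hubs, not all in }B_{Ln}\}.
\end{align*}
On $\{X_n<k\}$, every $x\in V_n$ with at least $k$ long edges is counted by one of these. So on this event
\[
N_n\CC_n\le\sum_{x\in V_n}\varphi(x)+Y_1+Y_2+Y_3 .
\]
If moreover $\CC_n>a$, then either $\sum_{x\in V_n}\varphi(x)>(c_{k-1}+\delta)N_n$, or $Y_i>\delta N_n$ for some $i$. We bound these four probabilities.

\smallskip
{\it The local terms.} By \eqref{sums}, $x$ has a long edge with probability at most $CM(x)n^{-d\beta/2}$. Hence $N_n^{-1}\sum_{x\in V_n}\ee[\varphi(x)]\to c_{k-1}$. Joining points at distance at most $2\sqrt n$ gives a dependency graph for the variables $\varphi(x)$, $x\in V_n$. By \eqref{M} its degrees are at most $n^{d/2+o(1)}$. By Theorem \ref{dep}, the first probability is at most $\exp\{-n^{d/2-o(1)}\}$. The variable $Y_1$ is binomial, and $\pe(Y_1>\delta N_n)$ is exponentially small in $n^d$.

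\smallskip
{\it The term $Y_2$.} Let $Y'$ be the number of long edges that join some $x\in V_n$ with $U_x\le K$ to a vertex that is not a hub. Then $Y_2\le2Y'$. Given the weights, $Y'$ is a sum of independent indicators with mean at most
\[
\Xi:=\sum_{z\in\eta}\1{U_z\le\theta n^d}\sum_{x\in V_n:\,\|x-z\|>\sqrt n}g_{KU_z}(x-z).
\]
By \eqref{sums} and \eqref{M}, $\ee[\Xi]\le Cn^{d-d\beta/2}$.

The terms of the sum over $z$ are independent, and the term of $z$ is at most $\sum_{x\in V_n}g_{K\theta}((x-z)/n)$. The translates of $g_{K\theta}$ are uniformly bounded and uniformly Lipschitz, and each has integral $\omega K\theta$. The empirical law of $V_n/n$ converges weakly to the uniform law on $B_1$. So for large $n$, all the terms are at most $2\omega K\theta N_n$. Applying \eqref{chernoff} to $Y'$ and then to $\Xi$, we obtain
\[
\pe(Y_2>\delta N_n)\le(\e/6)^{\delta N_n/2}+\pe\Big(\Xi>\frac{\delta N_n}{12}\Big)\le(\e/6)^{\delta N_n/2}+\big(Cn^{-d\beta/2}\big)^{\delta/(24\omega K\theta)} .
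\]
Since $p_n=n^{-d(\gamma-1)+o(1)}$, this is $o(p_n^k)$ when $\theta$ is small enough.

\smallskip
{\it The term $Y_3$.} Let $z_1,\dots,z_k$ be distinct and different from $x$. The probability that $U_x\le K$ and that all the $z_i$ are hubs adjacent to $x$ is at most $\prod_iE[g_{KU}(z_i-x);U>\theta n^d]$. Points outside $B_{Ln}$ are at distance more than $Ln/4$ from $B_n$. So \eqref{sums} gives, for large $n$,
\[
\ee[Y_3]\le C\sum_{x\in V_n}M(x)^k\,E[U;U>\theta n^d]^{k-1}\,\frac{E[U^{1+\beta};U>\theta n^d]}{(Ln)^{d\beta}}\le Cn^dp_n^kL^{-d\beta}.
\]
In the last step we used \eqref{M} and Theorem \ref{rv}. The constant depends on $\theta$ but not on $L$. Markov's inequality gives $\pe(Y_3>\delta N_n)\le Cp_n^kL^{-d\beta}$, which completes the proof. \qed

\appendix
\section{Classical tools}\label{app}

The Mecke formula \cite[Chapter 4]{LP18} gives $\E[\Sigma_\psi(A)]=\nu|A|\,\E_0[\psi(0)]$ for nonnegative or integrable scores. It also gives the mass transport formula
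\begin{equation}\label{mtp}
\E_0\Big[\sum_{x\in\eta}m(0,x;G)\Big]=\E_0\Big[\sum_{x\in\eta}m(x,0;G)\Big]
\end{equation}
for every translation invariant function $m\ge0$.

The weighted graph is stationary, and its restrictions to disjoint regions are independent, so it is mixing. The next statement is therefore the ergodic theorem of \cite[Section 12.2]{DVJ08} when $Q$ has a corner at the origin. Other boxes follow by inclusion and exclusion.

\begin{theorem}[Ergodic theorem]\label{erg}
Let $\psi$ be a score with $\E_0|\psi(0)|<\infty$, and let $Q$ be a box with sides parallel to the axes. Then $r^{-d}\Sigma_\psi(rQ)\to\nu|Q|\,\E_0[\psi(0)]$ almost surely as $r\to\infty$.
\end{theorem}

\begin{theorem}[Efron--Stein and Poincar\'e inequalities; {\cite[Section 3.1]{BLM13}, \cite[Chapter 18]{LP18}}]\label{varineq}
Let $F$ be a square integrable function of independent variables $X_1,X_2,\dots$, and let $F_i$ be a function of $(X_j)_{j\ne i}$. Then $\Var(F)\le\sum_iE[(F-F_i)^2]$. If $F$ is a square integrable function of the Poisson process $\eta$, then
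\[
\Var(F)\le\ep\Big[\sum_{z\in\eta}\big(F(\eta)-F(\eta\setminus\{z\})\big)^2\Big].
\]
\end{theorem}

Chernoff's bound \cite[Chapter 2]{BLM13} states that a sum $X$ of independent $[0,b]$-valued variables, with $E[X]=m$, satisfies
\begin{equation}\label{chernoff}
P(X\ge s)\le\e^{-m/b}(\e m/s)^{s/b}\qquad\text{for }s\ge m .
\end{equation}

A dependency graph for a family of random variables is a graph on the index set such that two disjoint subfamilies with no edge between them are independent.

\begin{theorem}[{\cite[Section 3.2]{R11}, \cite[Theorem 2.1]{J04}}]\label{dep}
Let $X_1,\dots,X_N$ be centered, with a dependency graph whose degrees are smaller than $q$. Let $X:=\sum_iX_i$ and $s^2:=\Var(X)$. If $s>0$, the Wasserstein distance between $X/s$ and $\mathcal N(0,1)$ is at most
\[
Cq^2s^{-3}\sum_iE|X_i|^3+Cq^{3/2}s^{-2}\Big(\sum_iE[X_i^4]\Big)^{1/2},
\]
with $C$ an absolute constant. If each $X_i$ takes values in an interval of length one, then $P(X\ge t)\le\exp\{-2t^2/(qN)\}$ for $t>0$.
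\end{theorem}

\begin{theorem}[Regular variation; {\cite[Sections VIII.9 and XVII.5]{F71}}]\label{rv}
For $0<p<\gamma$ we have $E[U^p;U>t]\sim\frac\gamma{\gamma-p}t^pP(U>t)$. If $\gamma<2$, then $H(t)\sim\frac\gamma{2-\gamma}t^2P(U>t)$. If $\gamma=2$, then $H$ is slowly varying and $t^2P(U>t)=o(H(t))$.

Suppose that $E[U^2]=\infty$. Let $U_1,U_2,\dots$ be independent copies of $U$, and let $m_n\sim\nu n^d$. Then $b_n^{-1}\sum_{i\le m_n}(U_i-E[U])$ converges in law to $Z_\gamma$ if $\gamma<2$, and to $\mathcal N(0,1)$ if $\gamma=2$.
\end{theorem}

\end{document}
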